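\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{restated}{Theorem \ref{mainthm}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{{\mathbb{C}}}
\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Ocal}{{\mathcal{O}}}
\newcommand{\Gcal}{{\mathcal{G}}}
\newcommand{\mfrak}{{\mathfrak{m}}}
\newcommand{\id}{{\textup{id}}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}

\title{On the size of periodic orbits of sets of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

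\begin{document}

\begin{abstract}
We show that the size of a periodic orbit of an arbitrary set of rational self-maps of $\P^n$ is at most polynomial in the degree of the maps, the degree of the number field containing the orbit, and the logarithmic height of its points. The exponent depends only on $n$. No integrality, good reduction, polarization or commutativity is assumed. It follows that, for any finitely generated group acting on a quasi-projective variety over a number field, a finite orbit of bounded height consists of points whose degree is at least a power of the size of the orbit.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}
\subsection{\unskip}
We study how large a finite set of algebraic points can be if it is permuted transitively by a collection of algebraic maps. Let $S$ be a set of self-maps of a space, and let $\Ocal_S(x)$ be the orbit of a point $x$ under the monoid they generate. Following Whang \cite{whang}, call $x$ \emph{$S$-periodic} if $\Ocal_S(x)$ is finite and every member of $S$ permutes it. Write $h$ for the absolute logarithmic Weil height. We first state the main result for polynomial maps.

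\begin{theorem}\label{affine}
For each $n\geq1$ there is a constant $C(n)$ with the following property. Let $S$ be any set of polynomial maps $\C^n\to\C^n$ of degree at most $d$, where $d\geq1$, and let $x$ be an $S$-periodic point. If the points of $\Ocal_S(x)$ have coordinates in a number field of degree $D$ and have height at most $h$, then
$$|\Ocal_S(x)|\leq\bigl(2dD(1+h)\bigr)^{C(n)}.$$
\end{theorem}

Neither the number of maps nor their coefficients enter the bound. Already for $n=1$, polynomial dependence on $d$ and on $D$ is unavoidable: an interpolating polynomial of degree at most $d$ permutes $\{0,\dots,d\}$ cyclically, and $x\mapsto\zeta x$ permutes the powers of a root of unity $\zeta$.

The same bound holds for maps with indeterminacy. By a \emph{rational map of degree at most $d$} we mean a tuple $(F_0:\dots:F_n)$ of complex forms on $\P^n$ of a common degree at most $d$. It is \emph{defined} at the points where the $F_j$ do not all vanish, and it need not be dominant. For such maps, $S$-periodicity of $x$ includes the requirement that each member of $S$ be defined at each point of $\Ocal_S(x)$. Theorem \ref{affine} is contained in the following.

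\begin{theorem}\label{mainthm}
For each $n\geq1$ there is a constant $C(n)$ with the following property. Let $S$ be any set of rational self-maps of $\P^n$ of degree at most $d$, where $d\geq1$, and let $x$ be an $S$-periodic point. Suppose that $\Ocal_S(x)\subseteq\P^n(K)$ for a number field $K\subset\C$ of degree $D$, and that its points have height at most $h$. Then
$$|\Ocal_S(x)|\leq\bigl(2dD(1+h)\bigr)^{C(n)}.$$
\end{theorem}

For example, a rational periodic orbit of size $m$ under a group of Cremona transformations, generated in bounded degree, contains a point whose coprime integer coordinates have $\gg m^{c}$ digits, where $c=1/C(n)$. Counting all points of bounded height gives only $\gg\log m$ digits.

Earlier bounds come from two sources. The first is reduction modulo primes, as in Morton--Silverman \cite{ms}. Using work of Bass--Lubotzky \cite{bl}, Whang \cite{whang} obtained in this way a bound for arbitrary sets of maps which is independent of $d$ and $h$. It applies to integral points and to morphisms with good reduction. It also depends on the sizes of residue fields, and a prime above $p$ may have $p^D$ residue classes, so the resulting bounds are at least exponential in $D$. (The generalized Riemann hypothesis would supply better primes, but good reduction along the orbit would still be needed.) The second source is the theory of canonical heights. This gives bounds polynomial in $D$ for torsion points of an abelian variety (Masser \cite{masser}) and for preperiodic points of one map of $\P^1$ (Baker \cite{baker}, and Benedetto \cite{benedetto} for polynomials). For one polarized endomorphism in higher dimension, see \cite{looper, dy}. A general set of maps has neither a canonical height nor good reduction, and we know of no bound in the literature, in the generality of Theorem \ref{affine} or \ref{mainthm}, that is better than exponential in $D$.

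The proof has three parts. First, a variety of large degree cannot be rich in points of small height. This is an instance of the determinant method of Bombieri--Pila \cite{bp} and Heath-Brown \cite{hb}, in the form given by Binyamini--Novikov \cite{bn}. Applying it to the graphs of all words in $S$, we show that an overly large orbit comes from a finite group $\Gamma$ of birational transformations of a subvariety, all of controlled degree. Second, we bound the orders of the elements of $\Gamma$. For this we recover an algebraic group from the orbit, in the spirit of Elekes--Szab\'o \cite{es}, and apply the determinant method to its multiplication maps.

The third part passes from the orders of the elements to the order of $\Gamma$, and it is the one specific to several maps. Polynomial bounds are known for groups of linear automorphisms of a projective variety \cite{szabo}, but $\Gamma$ comes with no invariant linear system of controlled degree. We use the distribution of the Jacobians of the elements of $\Gamma$ to find a real semialgebraic region, possibly very thin, to which $\Gamma$ returns often with bounded distortion of volume. After straightening this region, we find an element very close to the identity by the pigeonhole principle, as in the classical proofs of Jordan's theorem. An easy case of Newman's theorem \cite{newman} on periodic transformations then gives a contradiction.

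For a fixed dynamical system, Theorem \ref{mainthm} is a lower bound for Galois orbits.

\begin{theorem}\label{galois}
Let $V\subseteq\P^n$ be a quasi-projective variety over a number field $F$, and let $S$ be a finite set of endomorphisms of $V/F$. There is $c>0$ such that every $S$-periodic point $x\in V(\bar\Q)$ satisfies
$$[F(x):\Q]\geq c\,\frac{|\Ocal_S(x)|^{1/C(n)}}{1+\max\{h(y):y\in\Ocal_S(x)\}}.$$
\end{theorem}

For the map $(a,x)\mapsto(a,x+a)$ on the square of an abelian variety, this recovers Masser's bound with an unspecified exponent. It applies equally to finite orbits of any finitely generated group of automorphisms. One example is the mapping class group acting on a character variety of any rank, which is the motivating case in \cite{whang}. We also obtain a bound of Minkowski type for finite groups.

\begin{theorem}\label{groups}
For each $n\geq1$ there is a constant $C'(n)$ with the following property. In the situation of Theorem \ref{mainthm}, suppose that $x$ lies on an integral subvariety $V\subseteq\P^n_K$, and that the members of $S$ restrict to birational self-maps of $V/K$ generating a finite group $\Gamma$. Then $|\Gamma|\leq(2dD(1+h))^{C'(n)}$.
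\end{theorem}

These results have the following limits. The proof is by contradiction, and we do not compute $C(n)$. A bound independent of $h$ would give the periodic case of the uniform boundedness conjecture of \cite{ms}, which we do not prove. We also do not settle the question in \cite{whang} of deciding whether an orbit is finite. In fact Theorem \ref{affine} is false for finite orbits that are not periodic. To see this, take polynomials $p,q$ of degree at most $d$ with $p(0)=q(0)=0$ and with $p(j)=j-1$, $q(j)=2^j$ for $1\leq j\leq d$. Under the two maps $(p(x),y)$ and $(p(x),y+q(x))$, the point $(d,0)$ has a finite orbit with at least $2^d$ points, all of height $O(d)$. Finally, our bound involves the height of the whole orbit, which suggests the following.

\begin{question}
Does Theorem \ref{mainthm} remain true, for a fixed finite set $S$ defined over a number field and with a constant factor depending on $S$, if $h$ is only a bound for $h(x)$?
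\end{question}

A positive answer would extend the decidability of periodicity, proved in \cite{whang} for morphisms, to rational maps.

\section{Proofs of the main results}\label{sect:2}

Section \ref{sect:2.1} contains the determinant estimate. In Section \ref{sect:2.2} we set up a language for polynomial bounds, and in Section \ref{sect:2.3} we extract a finite birational group from a large orbit. Section \ref{sect:2.4} treats commutative groups and Section \ref{sect:2.5} treats general ones. The theorems of the introduction are deduced in Section \ref{sect:2.6}.

\subsection{Varieties of large degree}\label{sect:2.1}
Until Section \ref{sect:2.6}, a \emph{variety} is an irreducible closed subvariety of some $\C^n$, and its degree is that of its projective closure. A \emph{formula} of degree at most $m$ is a tuple $(P_1/Q,\dots,P_s/Q)$ with $P_j,Q$ complex polynomials of degree at most $m$. It is \emph{defined} where $Q\neq0$. The \emph{graph} of a rational map is always taken to be closed.

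We use the following consequences of B\'ezout's inequality (see \cite{heintz}). Let $Z$ be a variety of dimension $r$ and degree $\delta$, and let $m\geq1$. Then $Z$ is the zero set of polynomials of degree at most $\delta$. The degrees of the components of its intersection with a hypersurface of degree $m$ (resp.~a linear subspace) sum to at most $\delta m$ (resp.~$\delta$). The closure of its image under a formula of degree at most $m$ has degree at most $\delta m^r$.

The next proposition adapts to number fields of varying degree a result of \cite{bn} on rational points of varieties. Its proof uses the following parametrization theorem \cite[Theorem 1]{bn}. Let $X\subseteq[0,1]^n$ be a semialgebraic set of dimension at most $r$, defined by polynomials whose degrees sum to $\beta\geq2$. For every $k\geq1$, the set $X$ is covered by the images of $\beta^{O_n(1)}k^r$ maps $\phi:(0,1)^r\to X$ of class $C^k$, whose coordinates satisfy $|\partial^\alpha\phi_j|\leq\alpha!$ for all $|\alpha|\leq k$.

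\begin{proposition}\label{det}
There is $c=c(n)$ with the following property. Let $K\subset\R$ be a number field of degree $D$, let $h\geq0$, and let $Z\subseteq\C^n$ be a variety of degree $\delta\geq(2D(1+h))^c$. Then some polynomial of degree at most $\delta^c$ vanishes at all points of $Z\cap K^n$ of height at most $h$, but does not vanish identically on $Z$.
\end{proposition}

\begin{proof}
Implied constants depend only on $n$. Since $\delta>1$, we have $r=\dim Z\geq1$. The coordinates of the points in question are at most $N=\lceil\exp(Dh)\rceil$ in absolute value. After the substitution $x_j\mapsto(x_j+N)/2N$, the points lie in $[0,1]^n$ and have height at most $H$, where $1\leq H\ll D(1+h)$.

For general linear forms $t_1,\dots,t_r,\theta$, the $t_j$ are algebraically independent on $Z$ and $\theta$ has degree $\delta$ over $\C(t)$. So the products $t^\alpha\theta^j$ with $|\alpha|\leq\delta$ and $j<\delta$ are linearly independent on $Z$. Hence there are monomials $m_1,\dots,m_M$ in the coordinates, of degree at most $2\delta$ and linearly independent on $Z$, with
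$$\delta^{r+1}/r!\leq M\leq(2\delta+1)^n.$$
Put $k=\lfloor(M/2)^{1/r}\rfloor$, so that $k\gg\delta^{1+1/r}$.

The set $Z\cap[0,1]^n$ has real dimension at most $r$, and is cut out of the cube by one real polynomial of degree at most $2\delta$. Parametrize it as above, and divide the domain of each $\phi$ into cubes of side $1/8$. Call the images of these cubes \emph{pieces}; there are $\delta^{O(1)}$ of them. The Leibniz rule gives $|\partial^\alpha(m_i\circ\phi)|\leq2^{|\alpha|+2\delta r}\alpha!$ for $|\alpha|\leq k$. By Taylor's theorem, on each small cube $m_i\circ\phi$ is within $\eta=2^{O(\delta)-k}$ of a polynomial of degree less than $k$. Such polynomials form a space of dimension at most $k^r\leq M/2$. We have $\eta\leq1$ if $c$ is large.

Let $y_1,\dots,y_M$ be among our points and lie in one piece. The matrix $(m_i(y_j))$ has entries in $[0,1]$, and is entrywise within $\eta$ of a matrix of rank at most $M/2$. So all its singular values are at most $M$, and at least half of them are at most $M\eta$. Its determinant $\xi$ therefore satisfies $|\xi|\leq M^M\eta^{M/2}$. On the other hand, $\xi\in K$ has height at most $M(2\delta H+\log M)$. If $\xi\neq0$, Liouville's inequality gives
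$$|\xi|\geq\exp\bigl(-DM(2\delta H+\log M)\bigr).$$
The two estimates force $k\ll DH\delta$, so that $\delta^{1/r}\ll D^2(1+h)$. This is false if $c$ is large.

Thus all these determinants vanish, and for each piece a nontrivial linear combination of the $m_i$ vanishes at all our points in it. Take the product of these combinations over the pieces.
\end{proof}

We also need to pass from graphs to formulas.

\begin{lemma}\label{formula}
Let $Z\subseteq\C^n$ be a variety. A rational map $Z\dashrightarrow\C^n$ whose graph has degree at most $\delta$ is given by a formula of degree at most $n2^{n+1}\delta$.
\end{lemma}

\begin{proof}
Let $y\in\C(Z)$ be one coordinate of the map; its graph also has degree at most $\delta$. Choose linear forms $t=(t_1,\dots,t_r)$ and $\theta$ with $r=\dim Z$ and $\C(Z)=\C(t,\theta)$. The norm of $T-\theta-\lambda y$ from $\C(Z)$ to $\C(t)$ is a polynomial in $\lambda,T$ that is monic in $T$. At $\lambda=0$ it is the minimal polynomial of $\theta$, so it is irreducible. Clearing denominators gives an irreducible $R\in\C[t,\lambda,T]$.

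The hypersurface $R=0$ is the closure of the image of $(\text{graph of }y)\times\C$ under the quadratic map $(t,\lambda,\theta+\lambda y)$. Hence $\deg R\leq2^{r+1}\delta$. Differentiating $R(t,\lambda,\theta+\lambda y)=0$ at $\lambda=0$ gives
$$y=-\frac{\partial_\lambda R(t,0,\theta)}{\partial_TR(t,0,\theta)},$$
where the denominator is nonzero in $\C(Z)$ by separability. Now take a common denominator for the $n$ coordinates.
\end{proof}

\subsection{Generic configurations}\label{sect:2.2}
We will argue with a sequence of counterexamples, in a language similar to that of coarse pseudofinite dimension \cite{hrushovski}. Fix a nonprincipal ultrafilter on the positive integers and a sequence of real numbers $B=(B_i)$ with $B_i\geq2$. From now on every object (number, field, set, element, variety, map) is a sequence indexed by $i$, and an assertion is said to hold if it holds for almost all $i$. Dimensions of ambient spaces are independent of $i$.

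A nonnegative number is \emph{moderate} if it is at most $B^C$ for some constant $C$ independent of $i$. It is \emph{negligible} if it is at most $B^{-C}$ for every such $C$. Thus a positive number is either negligible or has moderate reciprocal, and a moderate number times a negligible one is negligible. A subset of a finite set is \emph{negligible} if its density is, and \emph{most} means all outside a negligible subset. Varieties, polynomials and formulas are \emph{moderate} if their degrees are. A composite of two moderate formulas is a moderate formula.

We use the following uniformity without further comment. Suppose that for each $i$ we are given a function taking finitely many nonnegative values. If its value at every element (that is, along every sequence of elements) is moderate, or negligible, then so is its maximum: choose a worst element for each $i$. In the same way, an assertion that holds for every element holds, for almost all $i$, for all elements at once.

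Fix a number field $K\subset\R$ of moderate degree $D$.

\begin{definition}
A \emph{configuration} is a map $\iota:\Omega\to K^n$ from a nonempty finite set, whose values have moderate height. It is \emph{generic} in a moderate variety $Z\subseteq\C^n$ if $\iota(\omega)\in Z$ for most $\omega$, and every moderate polynomial that does not vanish identically on $Z$ is nonzero at $\iota(\omega)$ for most $\omega$.
\end{definition}

\begin{lemma}\label{generic}
Let $\iota:\Omega\to K^n$ be generic in $Z$.
\begin{enumerate}
\item The variety $Z$ is unique. The restriction of $\iota$ to a non-negligible subset is generic in $Z$. If $\dim Z\geq1$, the fibers of $\iota$ are negligible.
\item Two moderate formulas that are defined and equal at $\iota(\omega)$ for most $\omega$ give the same rational map on $Z$.
\item If $\varphi$ is a moderate formula and a configuration $\iota'$ satisfies $\iota'(\omega)=\varphi(\iota(\omega))$ for most $\omega$, then $\iota'$ is generic in the closure of $\varphi(Z)$.
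\item If $\iota'$ is generic in $Z'$, then $\iota\times\iota'$ is generic in $Z\times Z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Uniqueness holds because $Z$ is cut out by moderate polynomials. The rest of (1) is immediate, and (2) and (3) follow by clearing denominators. For (4), let $P(x,y)$ be moderate and not identically zero on $Z\times Z'$. Choose $y_0\in Z'$ such that $P(\cdot,y_0)$ is not identically zero on $Z$. For most $\omega$ we have $P(\iota(\omega),y_0)\neq0$, and for each such $\omega$ we have $P(\iota(\omega),\iota'(\omega'))\neq0$ for most $\omega'$.
\end{proof}

Proposition \ref{det} enters only through the next lemma. It improves any moderate bound on the degree of a graph to one fixed bound, so that degrees do not accumulate under composition. Put $\Delta(h)=(2D(1+2h))^{c(2n)}$.

\begin{lemma}\label{bootstrap}
Let $\iota:\Omega\to K^n$ be generic in $Z$, with values of height at most $h$, where $h$ is moderate. Let $\psi:Z\dashrightarrow\C^n$ be a rational map with moderate graph. Suppose that, for most $\omega$, the map $\psi$ is regular at $\iota(\omega)$ and takes there a value in $K^n$ of height at most $h$. Then the graph of $\psi$ has degree at most $\Delta(h)$.
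\end{lemma}

\begin{proof}
By Lemma \ref{formula}, $\psi$ is given by a moderate formula. By Lemma \ref{generic}(3), the points $(\iota(\omega),\psi(\iota(\omega)))$ are then generic in the graph, and they have height at most $2h$. If the degree exceeded $\Delta(h)$, Proposition \ref{det} would give a moderate polynomial contradicting genericity.
\end{proof}

\subsection{Birational models}\label{sect:2.3}

\begin{definition}
A \emph{model} consists of a moderate variety $Z\subseteq\C^n$ of positive dimension, a finite subgroup $\Gamma\subset\Bir(Z)$ with a moderate formula for each of its elements, and a configuration $(x_a)_{a\in\Gamma}$ generic in $Z$, such that for every $\gamma\in\Gamma$
$$\gamma(x_a)=x_{\gamma a}\quad\text{for most }a\in\Gamma.$$
\end{definition}

By Lemma \ref{generic}(1), the order of $\Gamma$ is then not moderate. We will show that a large periodic orbit gives a model, and that models do not exist.

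\begin{proposition}\label{extract}
Let a finite group $G$ act transitively on $\Omega$, and let $\iota:\Omega\to K^n$ be a configuration with negligible fibers. Assume the following.
\begin{itemize}
\item[$(*)$] Whenever $A\subseteq\Omega$ is non-negligible and $\iota|_A$ is generic in some variety, there is a family $(\varphi_g)_{g\in G}$ of moderate formulas such that, for every $g$, we have $\iota(g\omega)=\varphi_g(\iota(\omega))$ for most $\omega\in A$.
\end{itemize}
Then there is a model whose group is a quotient of a subgroup of $G$.
\end{proposition}

\begin{proof}
Let $r$ be the least dimension of a moderate variety $W$ for which $\iota^{-1}(W)$ is non-negligible, and call such a $W$ of dimension $r$ a \emph{block}. We have $r\geq1$, as the fibers of $\iota$ are negligible. A proper section of a block $W$ by a moderate hypersurface has a moderate number of components, each moderate and of dimension less than $r$. So the restriction of $\iota$ to $\iota^{-1}(W)$ is generic in $W$. By Lemma \ref{generic}(1), the preimages of distinct blocks have negligible intersection.

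Fix a block $Z$, put $A=\iota^{-1}(Z)$, and take $\varphi_g$ as in $(*)$. The closure $Z_g$ of $\varphi_g(Z)$ is moderate, has dimension at most $r$, and contains $\iota(\omega)$ for most $\omega\in gA$. It is therefore a block. By the same reasoning applied to $Z_g$ and $g^{-1}$, most of $g^{-1}\iota^{-1}(Z_g)$ lies over a single block. This set contains most of $A$, so that block is $Z$. Hence $gA$ and $\iota^{-1}(Z_g)$ differ by a negligible set.

Consequently $Z_g=Z_{g'}$ if and only if $gA$ and $g'A$ differ by a negligible set, that is, if and only if $Z_{g^{-1}g'}=Z$. So $G_0=\{g:Z_g=Z\}$ is a subgroup, and its index is the number of distinct $Z_g$. Let $\alpha$ be the density of $A$. There cannot be $\lceil3/\alpha\rceil$ subsets of density at least $\alpha/2$ with negligible pairwise intersections. Thus the index is moderate, and every $G_0$-orbit in $\Omega$ is non-negligible.

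Choose a $G_0$-orbit $\Omega_0$ in which $A_0=A\cap\Omega_0$ has density at least $\alpha$. For $g\in G_0$, the sets $gA_0$ and $A_0$ differ by a negligible set, while the average of $|gA_0\cap A_0|$ over $G_0$ is $|A_0|^2/|\Omega_0|$. So $A_0$ contains most of $\Omega_0$, and $\iota|_{\Omega_0}$ is generic in $Z$.

For $g\in G_0$, the formula $\varphi_g$ gives a dominant self-map $\bar g$ of $Z$. By Lemma \ref{generic}(2), $g\mapsto\bar g$ is a homomorphism $G_0\to\Bir(Z)$. Let $\Gamma$ be its image, and for each $\gamma\in\Gamma$ fix one of the formulas $\varphi_g$ representing it. We have $\iota(g\omega)=\bar g(\iota(\omega))$ for most $(g,\omega)\in G_0\times\Omega_0$. Fix $\omega_0\in\Omega_0$ for which this holds for most $g$. Put $x_\gamma=\gamma(\iota(\omega_0))$ when this is defined and belongs to $\iota(\Omega)$, and $x_\gamma=\iota(\omega_0)$ otherwise. Then $x_{\bar g}=\iota(g\omega_0)$ for most $g\in G_0$. Both $g\mapsto\bar g$ and $g\mapsto g\omega_0$ carry uniform measure to uniform measure, so $(Z,\Gamma,(x_\gamma))$ is a model.
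\end{proof}

\subsection{Commutative groups}\label{sect:2.4}
We use Weil's theorem on birational group laws \cite{weil}. Let $Z$ be a variety and $\mu:Z\times Z\dashrightarrow Z$ an associative rational map, such that $(x,y)\mapsto(x,\mu(x,y))$ and $(x,y)\mapsto(\mu(x,y),y)$ are birational. Then there is a birational map from $Z$ to a connected algebraic group that takes $\mu$ to the group law.

\begin{proposition}\label{abelian}
There is no model with $\Gamma$ commutative.
\end{proposition}

\begin{proof}
Suppose that there is one, and let $h$ be a moderate bound for the heights of the $x_a$.

\emph{Step 1: there is a moderate formula $\mu$ with $\mu(x_a,x_b)=x_{ab}$ for most $(a,b)$.} This is a finite version of the classical proof that separately rational functions are rational \cite{bm}. Let $u$ be a coordinate function, and let $m$ bound the degrees of the formulas for $\Gamma$. Let $E$ be the space of functions on $Z$ given by polynomials of degree at most $m$. Fix a basis of $E$ consisting of monomials, and put $s=2\dim E$, which is moderate. For $a\in\Gamma$ let
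$$L_a=\{(P,Q)\in E\times E:P=Q\cdot(u\circ a)\text{ in }\C(Z)\}\neq0.$$
For $b\in\Gamma$ consider the linear equation
\begin{equation}\label{interp}
P(x_b)=Q(x_b)\,u(x_{ab})
\end{equation}
in the unknown $(P,Q)$. Fix $a$. For most $b$, every element of $L_a$ satisfies \eqref{interp}. By genericity, any given $(P,Q)\notin L_a$ violates \eqref{interp} for most $b$. Impose the equations for independent random $b_1,\dots,b_s$ in turn. Except with negligible probability, the solution space contains $L_a$ and its dimension drops at each step until it equals $L_a$. We can therefore fix $b_1,\dots,b_s$ such that the solution space is $L_a$ for most $a$.

By commutativity, for most $a$ we have $x_{ab_j}=b_j(x_a)$ for all $j$. Substitute this in \eqref{interp} and clear denominators. We obtain an $s\times s$ matrix $M(x)$ of moderate polynomials with $\ker M(x_a)=L_a$ for most $a$. The moderate polynomial $\det M$ then vanishes on $Z$. By Cramer's rule, $M$ has a nonzero kernel vector over $\C(Z)$ whose entries are moderate polynomials. For most $a$, this vector specializes at $x_a$ to a nonzero element $(P,Q)$ of $L_a$, and necessarily $Q\neq0$. So there are moderate polynomials $P(x,y)$ and $Q(x,y)$ with
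$$u(x_{ab})=P(x_a,x_b)/Q(x_a,x_b)$$
for most $(a,b)$. Doing this for each coordinate gives $\mu$.

\emph{Step 2: $\mu$ is a birational group law.} The map $(a,b)\mapsto(a,ab)$ is a bijection. By Lemma \ref{generic}, the map $(x,y)\mapsto(x,\mu(x,y))$ is therefore a dominant self-map of $Z\times Z$, and the identities
$$\mu(x,y)=\mu(y,x),\quad\mu(\mu(x,y),z)=\mu(x,\mu(y,z)),\quad\gamma(\mu(x,y))=\mu(\gamma(x),y)$$
hold for $\gamma\in\Gamma$. Let $\ell$ be the topological degree of $\mu(x,\cdot)$ for general $x$. For general $(x,y)$ the point $\mu(x,y)$ is general, so associativity gives $\ell=\ell^2$. Thus $\ell=1$.

Weil's theorem now gives a birational map $\beta:Z\dashrightarrow\Gcal$ to a connected commutative algebraic group, taking $\mu$ to addition. By the third identity, $\Gamma$ acts on $\Gcal$ by translations. Since $\Gamma\neq1$, the group $\Gcal$ has nonzero torsion. So $\Gcal(\C)$ is the quotient of a complex vector space by a nonzero discrete subgroup, and multiplication by $k\geq1$ on $\Gcal$ is surjective of degree at least $k$.

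\emph{Step 3: the multiplication maps.} Let $k_0=\lfloor\Delta(h)\rfloor+1$, which is moderate. For each $k$, the map $(c,a)\mapsto(ca^k,a)$ is a bijection of $\Gamma^2$. So we can fix $c\in\Gamma$ such that most $a$ satisfy
$$c(x_a)=x_{ca}\quad\text{and}\quad\mu(x_{ca^k},x_a)=x_{ca^{k+1}}\quad\text{for all }1\leq k<k_0.$$
Put $\psi_1=c$ and $\psi_{k+1}(x)=\mu(\psi_k(x),x)$. For most $a$ and all $k\leq k_0$, the rational map $\psi_k$ is regular at $x_a$, with value $x_{ca^k}$. The graph of $\psi_1$ is moderate, and the graph of $\psi_{k+1}$ is the closure of the image of the graph of $\psi_k$ under $(x,y)\mapsto(x,\mu(y,x))$. If one of these graphs had degree greater than $\Delta(h)$, the first such graph would be moderate, contrary to Lemma \ref{bootstrap}. So the graph of $\psi_{k_0}$ has degree at most $\Delta(h)$.

On the other hand, $\beta\psi_k\beta^{-1}$ is multiplication by $k$ followed by a translation. Indeed, suppose this holds for $k$. For general $x$, each of the points $x$, $\psi_k(x)$ and $\beta(\psi_k(x))+\beta(x)$ is general. So $\beta^{-1}(\beta(y)+\beta(x))$ is regular at $(y,x)=(\psi_k(x),x)$ and agrees there with $\mu$, which gives the claim for $k+1$. Thus a general fiber of $\psi_{k_0}$ consists of at least $k_0$ points. These are isolated points of a linear section of the graph, whose degree is therefore at least $k_0>\Delta(h)$. This is a contradiction.
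\end{proof}

\begin{corollary}\label{orders}
In a model, every element of $\Gamma$ has moderate order.
\end{corollary}

\begin{proof}
Suppose that $G\subseteq\Gamma$ is a cyclic subgroup whose order is not moderate. For $g\neq1$, genericity gives $g(x_a)\neq x_a$ for most $a$. Hence
\begin{equation}\label{coset}
x_{ga}=g(x_a)\neq x_a
\end{equation}
for most $(g,a)\in G\times\Gamma$. Choose a coset $\Omega=Ga_0$ such that \eqref{coset} fails for only a negligible proportion $\epsilon$ of $G\times\Omega$. The fibers of $a\mapsto x_a$ on $\Omega$ then have density at most $\sqrt\epsilon$.

Call $g\in G$ \emph{good} if \eqref{coset} fails for a proportion at most $\sqrt\epsilon$ of the $a\in\Omega$. More than half of $G$ is good, so every element is a product of two good ones. Composing their formulas verifies $(*)$ for the action of $G$ on $\Omega$. Proposition \ref{extract} now gives a model with cyclic group, contrary to Proposition \ref{abelian}.
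\end{proof}

\subsection{Recurrent charts}\label{sect:2.5}
Call a real semialgebraic set \emph{moderate} if it is a Boolean combination of sign conditions on a moderate number of moderate real polynomials, and call a semialgebraic map moderate if its graph is. There is no restriction on the coefficients. In a fixed number of variables, cylindrical decomposition has polynomial complexity \cite[Chapter 11]{bpr}. So a moderate set is a union of a moderate number of moderate cylindrical cells, and a set defined from moderate sets by a fixed first-order formula is moderate. We write $|\cdot|$ for Lebesgue measure on $\R^r$, and $I^r=(0,1)^r$.

\begin{lemma}\label{straighten}
Let $T$ and $T'$ be moderate, and let $Y\subseteq[-e^T,e^T]^r$ be a moderate set. There are a moderate number of moderate continuous injections $\psi:I^r\to Y$ whose images cover $Y$ up to measure $e^{-T'}$, and for each of which there is $v>0$ with
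$$v|A|\leq|\psi(A)|\leq2^rv|A|\quad\text{for all Borel sets }A\subseteq I^r.$$
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Up to a null set, $Y$ is a union of a moderate number of bands
$$\{(y,z):y\in Y',\ f(y)<z<f(y)+w(y)\},$$
where $Y'$, $f$ and $w$ are moderate, $f$ and $w$ are continuous, and $0<w\leq2e^T$. Let $T''$ be a sufficiently large moderate number. Discard the part of $Y'$ where $w<e^{-T''}$. Divide the rest into a moderate number of moderate sets, on each of which $w$ varies by at most a factor of $2$. Apply the induction hypothesis to each of these sets, with error $e^{-T''}$. For each resulting map $\psi'$, take
$$\psi(y,z)=\bigl(\psi'(y),\,f(\psi'(y))+z\,w(\psi'(y))\bigr).$$
The estimates follow from Fubini's theorem.
\end{proof}

\begin{lemma}\label{regular}
Let $F:Y\to I^r$ be a moderate map, where $Y\subseteq I^r$, and let $\epsilon>0$ be non-negligible. There is a moderate $\Lambda$ such that, for all $z\in Y$ outside a set of measure at most $\epsilon$, the map $F$ is defined and of class $C^2$ on the ball of radius $1/\Lambda$ about $z$, with first and second derivatives bounded there by $\Lambda$.
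\end{lemma}

\begin{proof}
After removing a null set, we may assume that $Y$ is open and $F$ is $C^2$. Let $f$ be a moderate $C^1$ function on an open subset of $I^r$, with $\sup|f|$ moderate. On each line parallel to an axis, its domain splits into a moderate number of intervals on which $f$ is monotone. So $\int|\partial f/\partial z_j|$ is moderate, and $\partial f/\partial z_j$ has a moderate bound outside a set of any prescribed non-negligible measure.

Apply this to the coordinates of $F$, and then to their first derivatives on the open set where these satisfy the (strict) bound just obtained. We get a moderate open set $Y'\subseteq Y$ with $|Y\setminus Y'|\leq\epsilon/2$ on which the first and second derivatives have a moderate bound.

Now for $j=1,\dots,r$ in turn, keep only those points $z$ of the current set for which the segment from $z-\rho e_j$ to $z+\rho e_j$ lies in the current set. The sets remain moderate, so they meet each line in a moderate number of intervals. The total loss of measure is therefore at most $\rho$ times a moderate number independent of $\rho$. It is at most $\epsilon/2$ for some non-negligible $\rho$, and the ball of radius $\rho$ about each remaining point lies in $Y'$.
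\end{proof}

We also use the Dvoretzky--Kiefer--Wolfowitz inequality \cite{massart}, in the following form. For $k$ independent samples of a real random variable, with probability at least $1-2\exp(-k\eta^2/2)$, the empirical and the true probabilities of all intervals differ by at most $\eta$.

\begin{proposition}\label{nomodel}
There is no model.
\end{proposition}

\begin{proof}
Suppose that $(Z,\Gamma,(x_a))$ is a model, and let $r=\dim Z$.

\emph{Step 1: heights of the equations.} Call a polynomial \emph{tame} if it is moderate and its coefficients are elements of $K$ of moderate height. The sum and product of two tame polynomials are tame, and so are the derivatives of one.

Given a configuration generic in a variety $W$ and a set of monomials of moderate degree, consider the linear combinations of these monomials that vanish on $W$. By genericity, they form the kernel of the matrix of values of the monomials at those points of the configuration that lie on $W$. This matrix has a moderate number of columns and entries of moderate height. By Cramer's rule, the kernel has a basis of tame polynomials.

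Renumber the coordinates $y_1,\dots,y_n$ so that $t=(y_1,\dots,y_r)$ is a transcendence basis of $\C(Z)$. For $j>r$, the irreducible relation $R_j(t,y_j)=0$ on $Z$ is moderate and unique up to scalars, so we may take $R_j$ tame. Next let $\gamma\in\Gamma$ and let $u$ be a coordinate. The configuration $a\mapsto(x_a,u(x_{\gamma a}))$ is generic in the graph of $u\circ\gamma$. Consider the polynomials of the shape $P(y)-zQ(y)$, of suitable moderate degree, that vanish on this graph. One of them has $Q$ not identically zero on $Z$, hence so does some member of a tame basis. We may therefore represent each $\gamma$ by a formula made of tame polynomials. By implicit differentiation, the Jacobian
$$J_\gamma=\det\bigl(\partial(t\circ\gamma)/\partial t\bigr)\in\C(Z)^\times$$
is a quotient of two tame polynomials, neither identically zero on $Z$.

Let $X$ be the set of points of $Z\cap\R^n$ at which all $\partial R_j/\partial y_j$ are nonzero. Near such a point, $Z$ coincides with the complex manifold defined by the $R_j$. So $X$ is a real manifold of dimension $r$ with local coordinates $t$. Give it the measure $\vol=|dt_1\cdots dt_r|$. Proper Zariski closed subsets of $Z$ meet $X$ in null sets, which we ignore. Off such a set, $\Gamma$ acts on $X$ by diffeomorphisms, and the functions $u_\gamma=\log|J_\gamma|$ satisfy
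\begin{equation}\label{cocycle}
u_{\gamma'\gamma}(x)=u_{\gamma'}(\gamma x)+u_\gamma(x).
\end{equation}

By genericity we can fix $a$ such that $x_a\in X$ and such that, for at least half of the $\gamma$, the denominator of $\gamma$ and the numerator and denominator of $J_\gamma$ are nonzero at $x_a$. By Liouville's inequality, a nonzero $\xi\in K$ satisfies $\bigl|\log|\xi|\bigr|\leq Dh(\xi)$. Apply this to the coefficients of these polynomials and of the $R_j$, to the coordinates of $x_a$, and to the values at $x_a$. We find moderate $T_1,T_2$ such that, on the cube of radius $e^{-T_2}$ about $x_a$, these polynomials and the $\partial R_j/\partial y_j$ have absolute values in $[e^{-T_1},e^{T_1}]$, while the numerators of the $\gamma$ and all first derivatives of the $R_j$ are bounded by $e^{T_1}$. By the implicit function theorem, the part of $X$ in this cube contains a graph over a cube in $\R^r$ of radius $e^{-T_2-2T_1}/2r$.

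We conclude that there is a moderate integer $T\geq1$ with the following property. Put $X_0=X\cap[-e^T,e^T]^n$. Then there is $E\subseteq X_0$ with $\vol(E)\geq e^{-T}$ such that, for $x\in E$,
\begin{equation}\label{seed}
\gamma x\in X_0\quad\text{and}\quad|u_\gamma(x)|\leq T\quad\text{for at least half of the }\gamma\in\Gamma.
\end{equation}
The fibers of $t$ on $X$ have moderate size, so $\vol(X_0)$ is at most the exponential of a moderate number.

\emph{Step 2: a recurrent set.} For $x\in X_0$ and a closed interval $L$ of length $1$, let
$$\Gamma(x,L)=\{\gamma\in\Gamma:\gamma x\in X_0,\ u_\gamma(x)\in L\}.$$
Define
$$q(x)=\max_{L\ni0}\frac{|\Gamma(x,L)|}{|\Gamma|},\qquad U(\alpha)=\{x\in X_0:q(x)\geq\alpha\}.$$
Let $L$ be any such interval, not necessarily containing $0$, and let $\gamma\in\Gamma(x,L)$. The interval $L'=L-u_\gamma(x)$ contains $0$, and $\Gamma(\gamma x,L')=\Gamma(x,L)\gamma^{-1}$ by \eqref{cocycle}. Hence
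\begin{equation}\label{monotone}
q(\gamma x)\geq|\Gamma(x,L)|/|\Gamma|\quad\text{for }\gamma\in\Gamma(x,L).
\end{equation}
In particular, for each $x\in U(\alpha)$,
\begin{equation}\label{recur}
\gamma x\in U(\alpha)\quad\text{and}\quad|u_\gamma(x)|\leq1\quad\text{for at least }\alpha|\Gamma|\text{ elements }\gamma.
\end{equation}

Put $\alpha_0=1/4T$. Cover $[-T,T]$ by $2T$ intervals of length $1$. By \eqref{seed} and \eqref{monotone}, for each $x\in E$ there are at least $\alpha_0|\Gamma|$ elements $\gamma$ with $\gamma x\in U(\alpha_0)$ and $u_\gamma(x)\geq-T$. Some single $\gamma$ does this on a proportion $\alpha_0$ of $E$, so
$$\vol U(\alpha_0)\geq\alpha_0e^{-2T}.$$
Hence $\vol(X_0)\leq2^N\vol U(\alpha_0)$ for a moderate integer $N\geq1$. Put $\eta=\alpha_0/4N$. The sets $U(\alpha_0-2j\eta)$ increase with $j=0,\dots,N$, and their volume cannot more than double at every step. So there is $\alpha\in[\alpha_0/2,\alpha_0]$ with
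\begin{equation}\label{doubling}
\vol U(\alpha-2\eta)\leq2\vol U(\alpha).
\end{equation}
Write $U=U(\alpha)$ and $\sigma=\alpha\vol(U)/100$. Both $1/\sigma$ and $\vol(X_0)/\sigma$ are at most exponentials of moderate numbers.

\emph{Step 3: a moderate approximation of $U$.} The definition of $U$ involves all of $\Gamma$, so $U$ need not be moderate. Choose $\gamma_1,\dots,\gamma_k\in\Gamma$ independently and uniformly at random. Define $\tilde q$ in the same way as $q$, but with proportions taken in this sample. For fixed $x$, consider the random variable equal to $u_\gamma(x)$ if $\gamma x\in X_0$ and to $2$ otherwise. The Dvoretzky--Kiefer--Wolfowitz inequality shows that $|\tilde q(x)-q(x)|>\eta$ with probability at most $2\exp(-k\eta^2/2)$. For a suitable moderate $k$, this is at most $\sigma/\vol(X_0)$. By Fubini's theorem we can fix the sample so that $|\tilde q-q|\leq\eta$ outside a set of volume at most $\sigma$.

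Let $Y=\{x\in X_0:\tilde q(x)\geq\alpha-\eta\}$. Using \eqref{doubling}, we get
$$\vol(U\setminus Y)\leq\sigma,\qquad\vol(Y)\leq3\vol(U).$$
Put $\gamma_0=1$. The value $\tilde q(x)$ is determined by which of the conditions
$$\gamma_jx\in X_0,\qquad|J_{\gamma_j}(x)|\leq|J_{\gamma_l}(x)|,\qquad|J_{\gamma_j}(x)|\leq e\,|J_{\gamma_l}(x)|\qquad(0\leq j,l\leq k)$$
hold. So $Y$ is moderate, up to a null set.

\emph{Step 4: recurrent charts.} By cylindrical decomposition, $Y$ is up to a null set a union of a moderate number of graphs of moderate continuous maps over open subsets of $\R^r$. Apply Lemma \ref{straighten} to these subsets. We obtain a moderate number $N'$ of moderate continuous injections $\psi:I^r\to Y$, which we call \emph{charts}, covering $Y$ up to volume $\sigma$. Each chart multiplies measure by a constant, up to a factor $2^r$. Discard the charts whose image has volume less than $\sigma/N'$. The volumes of the remaining images lie between $\sigma/N'$ and $3\vol(U)$, so their ratios are moderate. The part $U^-$ of $U$ that they fail to cover has volume at most $3\sigma$.

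Give $\Gamma$ the uniform probability measure. By \eqref{recur}, the pairs $(x,\gamma)$ with $x\in U$, $\gamma x\in U$ and $|u_\gamma(x)|\leq1$ have measure at least $\alpha\vol(U)=100\sigma$. Those among them with $x\in U^-$ or $\gamma x\in U^-$ have measure at most $3(1+e)\sigma<50\sigma$. Hence there are two charts $\psi,\psi'$ with the following property. For a set of pairs $(z,\gamma)\in I^r\times\Gamma$ of non-negligible measure, the moderate map
$$F_\gamma=\psi'^{-1}\circ\gamma\circ\psi$$
is defined at $z$ and $|u_\gamma(\psi(z))|\leq1$. At almost all of these pairs, $|\det dF_\gamma(z)|$ is bounded below by a non-negligible number, because the images of $\psi$ and $\psi'$ have volumes of moderate ratio.

Apply Lemma \ref{regular} to each $F_\gamma$, and then Fubini's theorem. We obtain a point $z$, a non-negligible subset $\Gamma'\subseteq\Gamma$, and a moderate $\Lambda$ such that the following holds for all $\gamma\in\Gamma'$. The map $F_\gamma$ is $C^2$ on the ball of radius $1/\Lambda$ about $z$, its first and second derivatives are bounded there by $\Lambda$, and $\|dF_\gamma(z)^{-1}\|\leq\Lambda$.

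\emph{Step 5: an element close to the identity.} The jets $(F_\gamma(z),dF_\gamma(z))$ for $\gamma\in\Gamma'$ lie in a box of moderate size in $\R^{r+r^2}$, and $|\Gamma'|$ is not moderate. So two distinct elements $\gamma',\gamma''\in\Gamma'$ have jets at negligible distance. Put $\gamma=\gamma'^{-1}\gamma''\neq1$. By Corollary \ref{orders}, its order $m$ is moderate.

Write $\mathbf B(\rho)$ for the ball of radius $\rho$ about $z$. By the inverse function theorem and the bounds above, $F=F_{\gamma'}^{-1}\circ F_{\gamma''}$ is defined on $\mathbf B(\rho)$ for some non-negligible $\rho$. Its second derivatives have a moderate bound there, and $\|F(z)-z\|$ and $\|dF(z)-\id\|$ are negligible. Shrinking $\rho$ while keeping it non-negligible, we may assume that
$$\|dF-\id\|\leq\frac1{10m}\quad\text{and}\quad\|F-\id\|\leq\frac\rho{5m}\quad\text{on }\mathbf B(\rho).$$
For $j\leq m$, the iterate $F^j$ is then defined on $\mathbf B(\rho/2)$ and satisfies $\|dF^j-\id\|\leq e^{1/10}-1<1/2$ there. We have $\psi\circ F=\gamma\circ\psi$ almost everywhere. So $F^m=\id$ almost everywhere on $\mathbf B(\rho/2)$, and hence everywhere on it.

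The average $\Phi=\frac1m\sum_{j=0}^{m-1}F^j$ satisfies $\|d\Phi-\id\|<1/2$, so it is injective on $\mathbf B(\rho/2)$. On $\mathbf B(\rho/4)$, which $F$ maps into $\mathbf B(\rho/2)$, we have $\Phi\circ F=\Phi$. Thus $F=\id$ on $\mathbf B(\rho/4)$. So $\gamma$ fixes pointwise a subset of $X$ of positive volume. Such a set is Zariski dense in $Z$, and therefore $\gamma=1$. This is a contradiction.
\end{proof}

\subsection{Periodic orbits}\label{sect:2.6}
We can now prove the results of Section \ref{sect:1}.

\begin{restated}
For each $n\geq1$ there is a constant $C(n)$ with the following property. Let $S$ be any set of rational self-maps of $\P^n$ of degree at most $d$, where $d\geq1$, and let $x$ be an $S$-periodic point. Suppose that $\Ocal_S(x)\subseteq\P^n(K)$ for a number field $K\subset\C$ of degree $D$, and that its points have height at most $h$. Then
$$|\Ocal_S(x)|\leq\bigl(2dD(1+h)\bigr)^{C(n)}.$$
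\end{restated}

\begin{proof}
Suppose that this fails for some $n$. For each $i$, choose an example whose orbit $\Ocal_i$ has more than $B_i^{\,i}$ points, where $B_i=2d_iD_i(1+h_i)$. In the language of Section \ref{sect:2.2}, the numbers $d$, $D$ and $h$ are moderate and $|\Ocal|$ is not.

We first pass to real affine coordinates. The minimal polynomial over $\mathbb Z$ of an algebraic number of degree at most $D$ and height at most $h$ has coefficients bounded by $2^De^{Dh}$. Hence $\log|\Ocal|$ is moderate. For some integer $0\leq c\leq n|\Ocal|$, the form $\ell=\sum_{j=0}^nc^jX_j$ vanishes nowhere on $\Ocal$. In the affine coordinates $X_1/\ell,\dots,X_n/\ell$, the points of $\Ocal$ have moderate height, and each member of $S$ is given by a formula of degree at most $d$ that is defined on all of $\Ocal$. Now take real and imaginary parts. This replaces $n$ by $2n$, the degree $d$ by $2d$, and $K$ by the field $K\bar K(\sqrt{-1})\cap\R$, of degree at most $2D^2$; here $\bar K$ is the complex conjugate field. Heights remain moderate. Changing notation, we may assume that $K\subset\R$ and $\Ocal\subset K^n$, and that $S$ consists of formulas of degree at most $d$ defined on $\Ocal$, with $d$, $D$ and $h$ still moderate.

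Let $G$ be the group of permutations of $\Ocal$ generated by $S$. It is transitive, and each of its elements is induced by a word in $S$. The inclusion $\iota:\Ocal\to K^n$ is a configuration with negligible fibers. We verify condition $(*)$ of Proposition \ref{extract}.

Let $A\subseteq\Ocal$ be non-negligible and generic in $Z$. After removing a negligible set, we have $A\subseteq Z$. Every word $w$ in $S$ gives a rational map on $Z$ that is regular on $A$ and maps $A$ into $\Ocal$. We claim that its graph has degree at most $\Delta(h)$. If not, take for each $i$ a shortest word $w$ for which this fails. Either $w$ is empty, or $w=fw'$ with $f\in S$. In the second case the graph of $w$ is the closure of the image of the graph of $w'$ under $(x,y)\mapsto(x,f(y))$. In both cases the graph of $w$ is moderate, and Lemma \ref{bootstrap} gives a contradiction. This proves the claim. Choosing a word for each $g\in G$ and applying Lemma \ref{formula}, we obtain $(*)$.

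Proposition \ref{extract} now gives a model, contrary to Proposition \ref{nomodel}.
\end{proof}

Theorem \ref{affine} follows by homogenizing. In the two remaining proofs we no longer use sequences.

\begin{proof}[Proof of Theorem \ref{galois}]
Each $f\in S$ is given by tuples of forms on the members of a finite open cover of $V$. Multiply each tuple by forms that cut out the complement of its open set in the closure of $V$, and then by all monomials of a suitable degree. This gives finitely many tuples of a common degree $d$, which we may take to be the same for all $f\in S$. At each point of $V$, every tuple either vanishes or represents $f$, and at least one does not vanish. A general linear combination of the tuples is therefore defined on the finite set $\Ocal_S(x)$ and agrees there with $f$. Now apply Theorem \ref{mainthm} with $K=F(x)$, and take $c=1/2d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
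Every element of $\Gamma$ is a word in $S$, so it is regular on $\Ocal_S(x)$. By Theorem \ref{mainthm}, it suffices to bound the stabilizer $\Gamma_x$. This group acts faithfully on the local ring of $V$ at $x$. Let $\mfrak$ be the maximal ideal. An element acting trivially on $\mfrak/\mfrak^2$ acts unipotently modulo each power of $\mfrak$. Having finite order, it acts trivially modulo each power, and so it is the identity. Thus $\Gamma_x$ embeds in $\GL_n(K)$.

By Jordan's theorem, $\Gamma_x$ has an abelian subgroup of index bounded in terms of $n$. Diagonalization embeds this subgroup in a product of $n$ cyclic groups, each generated by a root of unity of degree at most $nD$ over $\Q$. Such a root of unity has order at most $2(nD)^2$. Hence $|\Gamma_x|\ll_nD^{2n}$, and the theorem follows.
\end{proof}

\end{document}
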